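\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}

\title{A pointwise approach to Boas' problem on Hankel transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{flushleft}
\small{AMS 2020 Primary subject classification: 42A38, 26D15. Secondary: 26A48, 46E30.}
\end{flushleft}

\section*{Abstract}
We give a short proof of Debernardi's norm equivalences between a general monotone function and its Hankel transform, in weighted Lebesgue spaces and in Lorentz spaces, for the whole range of parameters. Each of the two functions is bounded pointwise by a positive integral operator applied to the other, and the equivalences follow from Minkowski's inequality. The function may be complex-valued.

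\section{Introduction}

Let $\{c_n\}$ decrease to zero and let $1<q<\infty$. By a theorem of Hardy and Littlewood \cite[Ch.~XII]{Zy}, the sum of the series $\sum c_n\cos nx$ belongs to $L^q(0,\pi)$ exactly when $\sum n^{q-2}c_n^q<\infty$. This paper concerns the weighted versions of this fact for integral transforms.

We first fix the notation. Functions are complex-valued, measurable, and defined on $\R_+=(0,\infty)$. For $1\le q\le\infty$ we put
\[
\|g\|_{L^q_{t(p,q)}}=\|x^{1/p-1/q}g\|_{L^q},\qquad \|g\|_{L^{p,q}}=\|x^{1/p-1/q}g^*\|_{L^q},
\]
where $g^*$ is the nonincreasing rearrangement of $|g|$. These functionals define the weighted Lebesgue spaces and the Lorentz spaces, respectively. The number $1/p'=1-1/p$ may be zero or negative. We write $A\lesssim B$ if $A$ is at most a constant multiple of $B$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

Boas \cite{Bo} conjectured that, for $1<p,q<\infty$, a function decreasing to zero lies in $L^q_{t(p,q)}$ if and only if its sine or cosine transform lies in $L^q_{t(p',q)}$. Sagher \cite{Sa} proved this, along with a Lorentz space version. Later, monotonicity was relaxed as follows \cite{LT11}. A function $f$ of locally bounded variation on $\R_+$ is \textit{general monotone}, written $f\in GM$, if for some $C>0$ and $\lambda>1$,
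\begin{equation}\label{gm}
\int_x^{2x}|df(t)|\le C\int_{x/\lambda}^{\lambda x}|f(t)|\,\frac{dt}{t},\qquad x>0.
\end{equation}
Nonnegative $GM$ functions were treated in \cite{LT08,Bt18} for sine and cosine transforms, in \cite{GLT} for radial Fourier transforms, and in \cite{DGT} for the Hankel transform
\begin{equation}\label{hankel}
H_\alpha f(y)=\lim_{\substack{r\to0\\ R\to\infty}}\int_r^R f(x)\sqrt{xy}\,J_\alpha(xy)\,dx,\qquad \alpha\ge-1/2.
\end{equation}
The sign restriction was removed in \cite{DMT} for trigonometric series, and by Debernardi \cite{De} for Hankel transforms of real-valued functions. Our purpose is to give a simpler proof of the two main theorems of \cite{De}.

As in that paper, the transform is regarded both as an improper integral and as a distribution. We call a function $F$ a \textit{distributional Hankel transform} of $f$ if $f$ is tempered, that is,
\begin{equation}\label{tempered}
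\int_0^\infty \min\{x,1/x\}^N|f(x)|\,\frac{dx}{x}<\infty\qquad\text{for some }N>0,
\end{equation}
and if Parseval's formula
\begin{equation}\label{parseval}
\int_0^\infty f(x)\varphi(x)\,dx=\int_0^\infty F(y)H_\alpha\varphi(y)\,dy,\qquad \varphi\in C_c^\infty(\R_+),
\end{equation}
holds with absolutely convergent integrals. We call a function $f$ of locally bounded variation \textit{admissible} if it satisfies the usual conditions for the convergence of \eqref{hankel}:
\[
\lim_{x\to\infty}f(x)=0,\qquad \int_0^1x^{\alpha+3/2}|df(x)|+\int_1^\infty|df(x)|<\infty.
\]

The next two statements are Theorems 1.1 and 1.2 of \cite{De}, now for complex-valued $f$. The implied constants depend only on $\alpha,p,q,C$, and $\lambda$.

\begin{theorem}\label{THMlebesgue}
Let $f\in GM$, $1\le q\le\infty$, and $\dfrac1{\alpha+3/2}<p<\infty$. Then $f\in L^q_{t(p,q)}$ if and only if $f$ has a distributional Hankel transform in $L^q_{t(p',q)}$. In that case the limit \eqref{hankel} exists for every $y>0$, it is such a transform, and
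\begin{equation}\label{eqleb}
\|x^{1/p'-1/q}H_\alpha f\|_{L^q}\asymp\|x^{1/p-1/q}f\|_{L^q}.
\end{equation}
Moreover, \eqref{eqleb} holds for every admissible $f\in GM$, infinite values being allowed.
\end{theorem}

\begin{theorem}\label{THMlorentz}
Let $f\in GM$, $1\le q\le\infty$, and $1<p<\infty$. Then $f\in L^{p,q}$ if and only if $f$ has a distributional Hankel transform in $L^{p',q}$. In that case the limit \eqref{hankel} exists for every $y>0$, it is such a transform, and
\begin{equation}\label{eqlor}
\|H_\alpha f\|_{L^{p',q}}\asymp\|f\|_{L^{p,q}}.
\end{equation}
Moreover, \eqref{eqlor} holds for every admissible $f\in GM$, infinite values being allowed.
\end{theorem}

The ``if'' parts are worded more explicitly than in \cite{De}. The proof given there also relies on polynomial growth and on Parseval's formula, and it obtains both by assuming that the norm of $f$ is finite. We do not need that assumption. The mere existence of the limit \eqref{hankel}, however, would not suffice: see Remark~\ref{REMexample}.

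Both theorems are consequences of a pair of pointwise estimates. From now on,
\[
\beta=\alpha+3/2\ge1.
\]

\begin{theorem}\label{THMpointwise}
Let $f\in GM$. If $f$ is admissible, then
\begin{equation}\label{upper}
|H_\alpha f(y)|\lesssim Pf(y):=\int_0^\infty\frac{(xy)^{\beta-1}}{(1+xy)^\beta}\,|f(x)|\,dx,\qquad y>0.
\end{equation}
If $F$ is a distributional Hankel transform of $f$, then
\begin{equation}\label{lower}
|f(x)|\lesssim QF(x):=\int_0^\infty\frac{|F(y)|}{(1+xy)^\beta}\,dy,\qquad x>0.
\end{equation}
The constants depend only on $\alpha,C,\lambda$ and, in \eqref{lower}, on the number $N$ in \eqref{tempered}.
\end{theorem}

Estimate \eqref{upper} is of a standard kind (cf. \cite{LT08,GLT,DGT,De}); the difficulty lies in the opposite direction. In \cite{De} it is overcome by the method of good and bad dyadic scales, which comes from \cite{DT}. One estimates level sets, finds an interval of constant sign at each good scale, and joins the bad scales to the good ones by chains. This bounds the norm of $f$ by that of a maximal average, which is then estimated by interpolation. The Lorentz case also uses Calder\'on's inequality and a theorem of Booton \cite{Bt15}. None of these tools is needed here. We compare $f$ with a smooth average over $(t,(1+\varepsilon)t)$, and \eqref{gm} allows us to absorb the error.

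The closest earlier argument is due to Tokmagambetov \cite{To}, who proves a Boas equivalence for Fourier transforms of complex-valued functions on $\R^d$ under a tail version of \eqref{gm}. For $d=1$ it corresponds to Theorem~\ref{THMlebesgue} with $\alpha=\pm1/2$ and $1<p,q<\infty$. The idea of averaging over short intervals and absorbing the oscillation already appears there. It is carried out with indicator functions on a geometric grid, for $f$ of finite norm, and a separate argument establishes finiteness when $f\in L^1$. We absorb instead in one weighted $L^1$ integral attached to the point $x$. This integral is finite for every tempered $f$ and does not involve $p$ or $q$. Hence there is no grid and no separate finiteness argument, and the same estimate covers $q=1,\infty$ and the Lorentz norms. The smoothness of the average gives the range $p\le1$. Testing the transform against dilates of a fixed function goes back to Sagher \cite{Sa}, and bounds in the spirit of \eqref{lower} for general monotone Fourier coefficients can be found in \cite{BDT}.

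Section~\ref{SECprelim} collects the classical facts that we use. Section~\ref{SECgm} contains the absorption argument, Theorem~\ref{THMaverage}. In Section~\ref{SECdef} we check that the transform of an admissible function is well defined, and in Section~\ref{SECboas} we deduce the three theorems above.

\section{Preliminary concepts}\label{SECprelim}

\subsection{Bessel functions}
Put
\[
k(t)=\sqrt t\,J_\alpha(t),\qquad K(t)=\int_0^tk(u)\,du,\qquad \omega(t)=\Big(\frac t{1+t}\Big)^\beta.
\]
The function $\omega$ is increasing, and $\omega(ty)\le\max\{1,y\}^\beta\omega(t)$. By \cite[\S\S3.1, 7.21]{Wa}, we have $k(t)=O(t^{\beta-1})$ as $t\to0$, and
\[
k(t)=c_1\cos(t-\theta)+c_2\,t^{-1}\sin(t-\theta)+O(t^{-2})\qquad\text{as }t\to\infty,
\]
with $c_1,c_2,\theta$ depending on $\alpha$. Consequently,
\begin{equation}\label{kernel}
|k(t)|\lesssim\min\{t,1\}^{\beta-1},\qquad |K(t)|\lesssim\omega(t),\qquad t>0.
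\end{equation}

Let $\varphi\in C_c^\infty(\R_+)$ and $\psi=H_\alpha\varphi$. Then
\begin{equation}\label{test}
H_\alpha\psi=\varphi,\qquad |\psi(y)|\lesssim y^{\beta-1},\qquad |\psi(y)|\lesssim(1+y)^{-m}\quad\text{for each }m>0.
\end{equation}
The identity is Hankel's inversion theorem \cite[\S14.4]{Wa}, and the first bound follows from \eqref{kernel}. For the second, let $L=-d^2/dx^2+(\alpha^2-1/4)x^{-2}$. Bessel's equation reads $L[k(xy)]=y^2k(xy)$. Integration by parts therefore gives $y^{2n}\psi=H_\alpha(L^n\varphi)$, which is bounded for every integer $n\ge0$.

\subsection{The operators $P$ and $Q$}
The following inequalities of Hilbert type are classical (cf. \cite[Ch.~IX]{HLP}).

\begin{lemma}\label{LEMoperators}
Let $1\le q\le\infty$, and let $(X,Y)$ be either $(L^q_{t(p,q)},L^q_{t(p',q)})$ with $1/\beta<p<\infty$, or $(L^{p,q},L^{p',q})$ with $1<p<\infty$. Then
\[
\|Pg\|_Y\lesssim\|g\|_X,\qquad \|Qg\|_X\lesssim\|g\|_Y.
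\]
\end{lemma}

\begin{proof}
Let $Tg(y)=\int_0^\infty\kappa(xy)|g(x)|\,dx$ with $\kappa\ge0$, and let $s\in\R$. Then
\[
y^{1-s}Tg(y)=\int_0^\infty\kappa(t)t^{-s}\,(t/y)^s|g(t/y)|\,dt.
\]
The map $y\mapsto t/y$ preserves the measure $dy/y$, so Minkowski's inequality yields
\begin{equation}\label{minkowski}
\|y^{1-s}Tg\|_{L^q(dy/y)}\le\|x^sg\|_{L^q(dx/x)}\int_0^\infty\kappa(t)t^{-s}\,dt.
\end{equation}
For $T=P$, $s=1/p$, and also for $T=Q$, $s=1/p'$, the last integral is the beta integral $B(1/p,\beta-1/p)$. It is finite because $0<1/p<\beta$. This settles the first pair of spaces.

For the second pair, let $S$ be the operator with kernel $\kappa(t)=1/(1+t)$. Since $\beta\ge1$, the Hardy--Littlewood inequality $\int|gh|\le\int g^*h^*$ \cite[Ch.~2]{BS} shows that
\[
\max\{Pg,Qg\}\le Sg\le S(g^*).
\]
The function $S(g^*)$ is nonincreasing, so it also majorizes $(Pg)^*$ and $(Qg)^*$. Now apply \eqref{minkowski} to $S(g^*)$ with $s=1/p$ and with $s=1/p'$. The integral converges in both cases, as $0<s<1$.
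\end{proof}

\section{General monotone functions}\label{SECgm}

We may assume that $\lambda\ge2$. The left-hand side of \eqref{gm} is the total variation of $f$ on $[x,2x]$. Averaging the inequality $|f(x)|\le|f(t)|+\int_x^{2x}|df|$ over $t\in(x,2x)$, we obtain the familiar bound
\begin{equation}\label{local}
|f(x)|\le(C+2)\int_{x/\lambda}^{\lambda x}|f(t)|\,\frac{dt}t,\qquad x>0.
\end{equation}
Below, $df$ is the Stieltjes measure of $f$, and integrals with respect to $df$ or $|df|$ are taken over open intervals. Thus \eqref{gm} remains valid, and $f(v)-f(u)=\int_u^v df$ for all $u<v$ outside a countable set. We first integrate \eqref{gm} against a weight.

\begin{lemma}\label{LEMvariation}
Let $f\in GM$ and $N>0$, and let $w:\R_+\to\R_+$ satisfy $w(u)\le\max\{u/t,t/u\}^Nw(t)$ for all $t,u>0$. Then, with $C_1=2C(2\lambda)^N\log_2\lambda$,
\[
\int_0^\infty w(u)\,|df(u)|\le C_1\int_0^\infty w(t)|f(t)|\,\frac{dt}t.
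\]
\end{lemma}

\begin{proof}
By \eqref{gm} and the condition on $w$,
\[
\int_x^{2x}w(u)\,|df(u)|\le C(2\lambda)^N\int_{x/\lambda}^{\lambda x}w(t)|f(t)|\,\frac{dt}t.
\]
Integrate over $\R_+$ with respect to $dx/x$, and change the order of integration on both sides.
\end{proof}

For $\varphi\in C_c^\infty(\R_+)$, consider the average
\[
\Phi_f(t)=\int_0^\infty f(tu)\varphi(u)\,du.
\]
The main step of the proof is that these averages control $f$ if $\varphi$ is concentrated near $u=1$.

\begin{theorem}\label{THMaverage}
Let $f\in GM$ satisfy \eqref{tempered}. There is $\varphi\in C_c^\infty(\R_+)$ such that
\[
|f(x)|\lesssim\int_0^\infty\min\{t,1/t\}^N|\Phi_f(xt)|\,\frac{dt}t,\qquad x>0.
\]
Both $\varphi$ and the implied constant depend only on $C$, $\lambda$, and $N$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\min\{1,2^{-N-1}/C_1\}$, and choose a smooth $\varphi\ge0$ with support in $(1,1+\varepsilon)$ and integral $1$. Then
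\[
|f(t)-\Phi_f(t)|\le\int_t^{(1+\varepsilon)t}|df(u)|\qquad\text{for almost every }t>0.
\]
Fix $x>0$, and let
\[
w(t)=\min\{t/x,x/t\}^N,\qquad I=\int_0^\infty w(t)|f(t)|\,\frac{dt}t.
\]
By Fubini's theorem and Lemma~\ref{LEMvariation},
\[
\int_0^\infty w(t)|f(t)-\Phi_f(t)|\,\frac{dt}t
\le\int_0^\infty\bigg(\int_{u/(1+\varepsilon)}^uw(t)\,\frac{dt}t\bigg)|df(u)|
\le2^N\varepsilon\int_0^\infty w(u)\,|df(u)|\le\frac I2.
\]
Since $I<\infty$ by \eqref{tempered}, the triangle inequality gives
\[
I\le2\int_0^\infty w(t)|\Phi_f(t)|\,\frac{dt}t=2\int_0^\infty\min\{t,1/t\}^N|\Phi_f(xt)|\,\frac{dt}t.
\]
Finally, $|f(x)|\le(C+2)\lambda^NI$ by \eqref{local}.
\end{proof}

\section{Existence of $H_\alpha f$ and Parseval's formula}\label{SECdef}

General monotonicity plays no role in this section. Note that $f$ is admissible precisely when it vanishes at infinity and $\int_0^\infty\omega\,|df|<\infty$.

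\begin{lemma}\label{LEMexistence}
Let $f$ be admissible. Then the limit \eqref{hankel} exists for every $y>0$, and
\begin{equation}\label{formula}
H_\alpha f(y)=-\frac1y\int_0^\infty K(ty)\,df(t).
\end{equation}
If in addition $H_\alpha f\in L^1(0,1)$, then $H_\alpha f$ is a distributional Hankel transform of $f$, and one may take $N=\beta+1$ in \eqref{tempered}.
\end{lemma}

\begin{proof}
For almost every $x$ we have $f(x)=-\int_x^\infty df$. Hence $\omega f$ is essentially bounded, which gives \eqref{tempered} with $N=\beta+1$. Also, by Fubini's theorem,
\[
\int_r^Rf(x)k(xy)\,dx=-\frac1y\int_r^\infty\big(K(y\min\{t,R\})-K(yr)\big)\,df(t).
\]
By \eqref{kernel}, the integrand is bounded by a constant times $\omega(ty)\le\max\{1,y\}^\beta\omega(t)$. Dominated convergence now gives \eqref{formula}.

Let $\varphi\in C_c^\infty(\R_+)$, $\psi=H_\alpha\varphi$, and $\delta>0$. The same bound and the decay of $\psi$ justify writing, with absolutely convergent integrals,
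\[
\int_\delta^\infty H_\alpha f(y)\psi(y)\,dy=-\int_0^\infty\Lambda_\delta(t)\,df(t),\qquad\text{where}\quad\Lambda_\delta(t)=\int_\delta^\infty\frac{K(ty)}y\,\psi(y)\,dy.
\]
We claim that $|\Lambda_\delta(t)|\lesssim\omega(t)$ uniformly in $\delta$. For $t\le1$ this follows from $|K(ty)|\lesssim(ty)^\beta$. For $t>1$ and $\alpha>-1/2$, it holds because $K$ is bounded and $\psi(y)/y$ is integrable, by \eqref{test}. If $\alpha=-1/2$, then $K(t)=\sqrt{2/\pi}\,\sin t$ and $\psi$ is a Schwartz function, so that
\[
|\Lambda_\delta(t)|=\sqrt{\frac2\pi}\,\bigg|\int_\delta^\infty\psi'(y)\int_{t\delta}^{ty}\frac{\sin u}u\,du\,dy\bigg|\lesssim\|\psi'\|_{L^1}.
\]
This proves the claim. Since $K(ty)/y=\int_0^tk(xy)\,dx$, we have $\Lambda_\delta(t)\to\int_0^tH_\alpha\psi=\int_0^t\varphi$ as $\delta\to0$. If $H_\alpha f\in L^1(0,1)$, dominated convergence on both sides yields
\[
\int_0^\infty H_\alpha f(y)\psi(y)\,dy=-\int_0^\infty\int_0^t\varphi(x)\,dx\,df(t)=\int_0^\infty f(x)\varphi(x)\,dx.\qedhere
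\]
\end{proof}

\section{Boas' conjecture}\label{SECboas}

\subsection{Pointwise inequalities}

\begin{proof}[Proof of Theorem~\ref{THMpointwise}]
Let $f$ be admissible. We use \eqref{formula}, \eqref{kernel}, and Lemma~\ref{LEMvariation} with $w(t)=\omega(ty)$ and exponent $\beta$:
\[
|H_\alpha f(y)|\lesssim\frac1y\int_0^\infty\omega(ty)\,|df(t)|\lesssim\int_0^\infty\frac{\omega(ty)}{ty}\,|f(t)|\,dt=Pf(y).
\]

Now let $F$ be a distributional Hankel transform of $f$. Condition \eqref{tempered} persists when $N$ increases, so we may assume that $N\ge\beta+1$. Take $\varphi$ from Theorem~\ref{THMaverage} and put $\psi=H_\alpha\varphi$. The Hankel transform of $u\mapsto s^{-1}\varphi(u/s)$ is $\psi(sy)$. Thus \eqref{parseval} and \eqref{test} give
\[
|\Phi_f(xt)|=\bigg|\int_0^\infty F(y)\psi(xty)\,dy\bigg|\lesssim QF(xt)\le\max\{1,t^{-\beta}\}\,QF(x).
\]
By Theorem~\ref{THMaverage},
\[
|f(x)|\lesssim QF(x)\int_0^\infty\min\{t^{N-\beta},t^{-N}\}\,\frac{dt}t\le 2\,QF(x).\qedhere
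\]
\end{proof}

\subsection{Weighted Lebesgue and Lorentz norm inequalities}

\begin{proof}[Proof of Theorems~\ref{THMlebesgue} and~\ref{THMlorentz}]
Let $(X,Y)$ be the corresponding pair of spaces in Lemma~\ref{LEMoperators}.

Suppose that $f\in X$. Then $Pf\in Y$, so $Pf(y)<\infty$ for some $y$. As $\omega(ty)\asymp\omega(t)$ for fixed $y$, this means that $\int_0^\infty\omega(t)|f(t)|\,dt/t<\infty$. By \eqref{local} and Lemma~\ref{LEMvariation}, $f$ is admissible. Hence the limit \eqref{hankel} exists everywhere, and by \eqref{upper},
\begin{equation}\label{direct}
\|H_\alpha f\|_Y\lesssim\|Pf\|_Y\lesssim\|f\|_X.
\end{equation}

Conversely, if $f$ has a distributional Hankel transform $F\in Y$, then $f\in X$, since by \eqref{lower},
\begin{equation}\label{converse}
\|f\|_X\lesssim\|QF\|_X\lesssim\|F\|_Y.
\end{equation}

Finally, let $f$ be admissible with $H_\alpha f\in Y$; we have seen that this includes every $f\in X\cap GM$. Then $Q(H_\alpha f)\in X$ is finite at some point, so $H_\alpha f\in L^1(0,1)$. By Lemma~\ref{LEMexistence}, $H_\alpha f$ is a distributional Hankel transform of $f$, and \eqref{converse} applies with $F=H_\alpha f$ and $N=\beta+1$. Together with \eqref{direct}, this shows that $\|H_\alpha f\|_Y\asymp\|f\|_X$ for admissible $f$ as soon as either side is finite, with constants depending only on $\alpha,p,q,C,\lambda$.
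\end{proof}

We end with the example announced in the Introduction. It is not used in the proofs.

\begin{remark}\label{REMexample}
Without a growth condition on $f$, the ``if'' parts of Theorems~\ref{THMlebesgue} and~\ref{THMlorentz} fail for the improper integral \eqref{hankel}. Take $\alpha=-1/2$, so that $H_\alpha$ is the cosine transform, and let
\[
f(x)=e^x\sin(e^{4x}).
\]
Then $\int_x^{2x}|f'|\le e^{10x}$. The integral $\int_{x/11}^{11x}|f(t)|\,dt/t$ is a positive continuous function of $x$, has a positive limit as $x\to0$, and is $\gtrsim e^{11x}/x$ for $x\ge1$. Hence $f\in GM$.

Put $\phi(x)=e^{4x}\pm xy$, so that $\phi''(x)=16e^{4x}$. By van der Corput's lemma \cite[Ch.~VIII, \S1]{St}, if $|\phi^{(j)}|\ge\mu$ on $[u,v]$ for $j=1$ or $j=2$, then $|\int_u^ve^{x+i\phi(x)}dx|\lesssim\mu^{-1/j}e^v$. Applying this with $j=2$ on consecutive intervals of length at most $1$, we get
\[
\bigg|\int_u^ve^{x+i\phi(x)}\,dx\bigg|\lesssim e^{-u},\qquad 0\le u<v,\quad y>0.
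\]
So \eqref{hankel} converges uniformly to a bounded function. For $y>8$, define $u$ by $8e^{4u}=y$. Then $|\phi'|\ge y/2$ on $[0,u]$, and the case $j=1$ gives
\[
|H_\alpha f(y)|\lesssim e^u/y+e^{-u}\lesssim y^{-1/4}.
\]
Therefore $H_\alpha f\in L^q_{t(p',q)}\cap L^{p',q}$ for $1<p<4/3$ and $1\le q\le\infty$, whereas $f$ belongs to neither $L^q_{t(p,q)}$ nor $L^{p,q}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDT} A. S. Belov, M. I. Dyachenko, and S. Yu. Tikhonov, \textit{Functions with general monotone Fourier coefficients}, Uspekhi Mat. Nauk \textbf{76} (2021), no.~6, 3--70.

\bibitem{BS} C. Bennett and R. Sharpley, \textit{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{Bo} R. P. Boas, \textit{The integrability class of the sine transform of a monotonic function}, Studia Math. \textbf{44} (1972), 365--369.

\bibitem{Bt15} B. Booton, \textit{General monotone functions and their Fourier coefficients}, J. Math. Anal. Appl. \textbf{426} (2015), 805--823.

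\bibitem{Bt18} B. Booton, \textit{Rearrangements of general monotone functions and of their Fourier transforms}, Math. Inequal. Appl. \textbf{21} (2018).

\bibitem{DGT} L. De Carli, D. Gorbachev, and S. Tikhonov, \textit{Pitt and Boas inequalities for Fourier and Hankel transforms}, J. Math. Anal. Appl. \textbf{408} (2013), 762--774.

\bibitem{De} A. Debernardi, \textit{The Boas problem on Hankel transforms}, J. Fourier Anal. Appl. \textbf{25} (2019); arXiv:1907.09253.

\bibitem{DMT} M. Dyachenko, A. Mukanov, and S. Tikhonov, \textit{Hardy--Littlewood theorems for trigonometric series with general monotone coefficients}, Studia Math. \textbf{250} (2020).

\bibitem{DT} M. Dyachenko and S. Tikhonov, \textit{Smoothness and asymptotic properties of functions with general monotone Fourier coefficients}, J. Fourier Anal. Appl. \textbf{24} (2018), 1072--1097.

\bibitem{GLT} D. Gorbachev, E. Liflyand, and S. Tikhonov, \textit{Weighted Fourier inequalities: Boas' conjecture in $\R^n$}, J. Anal. Math. \textbf{114} (2011), 99--120.

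\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \textit{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LT08} E. Liflyand and S. Tikhonov, \textit{Extended solution of Boas' conjecture on Fourier transforms}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1137--1142.

\bibitem{LT11} E. Liflyand and S. Tikhonov, \textit{A concept of general monotonicity and applications}, Math. Nachr. \textbf{284} (2011), 1083--1098.

\bibitem{Sa} Y. Sagher, \textit{Integrability conditions for the Fourier transform}, J. Math. Anal. Appl. \textbf{54} (1976), 151--156.

\bibitem{St} E. M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{To} N. Tokmagambetov, \textit{Product Pitt inequalities and signed Boas equivalences for general monotone functions}, preprint, 2026, arXiv:2610.41309.

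\bibitem{Wa} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Zy} A. Zygmund, \textit{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
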